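\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathfrak P}
\newcommand{\ST}{\mathbf S}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\length}{length}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rems}[thm]{Remarks}

\title[Newton polygons of non-neat abelian varieties]{Newton polygons of non-neat abelian varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An abelian variety over a finite field is {\sl neat} if its Frobenius eigenvalues satisfy only the trivial multiplicative relations. Zarhin classified the non-neat abelian varieties of dimension $\le 3$. We determine, in all dimensions, the Newton polygons that carry non-neat abelian varieties in every characteristic, and we show that the list for a given characteristic $p$ depends on $p$. For simple abelian varieties we extend Zarhin's classification to all prime dimensions, and we find all pairs (dimension, $p$-rank) for which neatness can fail.
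\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be an abelian variety over a finite field $k=\F_q$ of characteristic $p$, and let $R_X$ be the set of eigenvalues of its Frobenius endomorphism $\Fr_X$. Enlarging $k$, we always assume that it is {\sl sufficiently large}, i.e., that the group $\Gamma(X,k)$ generated by $R_X$ is torsion-free. Then ``simple'' means the same as ``absolutely simple'' \cite[Sect.~2]{Z15}. Following Zarhin, we call $X$ {\sl neat} if every relation
$$\prod_{\alpha\in R_X}(q^{-1}\alpha^2)^{n(\alpha)}=1,\qquad n(\alpha)\in\Z,$$
satisfies $n(\alpha)=n(q/\alpha)$ for all $\alpha$. Equivalently, divisor classes generate the algebra of Tate classes on every power of $X$ \cite{Z94,Z15}. The rank $\rk(X)$ of the group generated by the numbers $q^{-1}\alpha^2$ is called the {\sl rank}, or angle rank, of $X$.

Zarhin \cite[Th.~1.1]{Z15} proved that an abelian variety $X$ of dimension $\le3$ is non-neat exactly when it is a simple almost ordinary threefold such that $\End^0(X)$ is a sextic CM-field with an imaginary quadratic subfield $B$ and $\Norm_{\End^0(X)/B}(q^{-1}\Fr_X^2)=1$. Thus in this range all Newton polygons but one force neatness.

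In higher dimensions several sufficient conditions for neatness are known. Abelian varieties of K3 type are neat \cite{Z93}. So are simple almost ordinary abelian varieties of even dimension, and a somewhat larger class \cite{LZ,DKZ}. Tankeev \cite{Tan} showed that a simple $X$ of prime dimension $g$ has rank $1$, $g-1$ or $g$; see \cite{DKZ} for a generalization. Arango-Pi\~neros, Frengley and Vemulapalli \cite{AFV} excluded the value $g-1$ when all slopes have odd denominators. They also listed by computer, for $g\le6$, the Galois data for which a simple $X$ with commutative $\End^0(X)$ itself carries exotic Tate classes. Non-neat examples are constructed in \cite{Z94,Z15,Agu,AFV}. Fourfolds and fivefolds are studied in the recent work of Broe \cite{Broe} and Li \cite{Li4,Li5} on the Tate conjecture. (A proof of that conjecture for all abelian varieties over finite fields is announced in \cite{OAI}; we do not use it.)

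In this paper we ask which Newton polygons force neatness, with no bound on the dimension. By a {\sl Newton polygon of height $n$} we mean a multiset $\eta$ of $n$ rational numbers in $[0,1]$, its {\sl slopes}, such that $\lambda\cdot\length(\lambda)\in\Z$ for every slope $\lambda$. Here $\length(\lambda)$ is the multiplicity of $\lambda$. We write $[\lambda]^m$ for $m$ copies of $\lambda$, use $+$ for the union of multisets, and denote by $\eta^\vee$ the image of $\eta$ under $\lambda\mapsto1-\lambda$. A polygon $\xi=\xi^\vee$ of height $2g$ is called {\sl symmetric of dimension $g$}. For a fraction $\lambda=a/b$ in lowest terms with $0\le\lambda<1/2$ and an integer $s\ge0$, put
$$\xi(\lambda,s)=[\lambda]^b+[1/2]^{2s}+[1-\lambda]^b .$$
Let $\ell(b)$ be the least prime divisor of $b>1$. We call a symmetric polygon {\sl exceptional} if it is of one of the following four types:
\begin{itemize}
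\item[(E1)] supersingular, i.e., $[1/2]^{2g}$;
\item[(E2)] of K3 type, i.e., $\xi(0,s)$;
\item[(E3)] ordinary of dimension $2$ or $3$;
\item[(E4)] $\xi(a/b,s)$, where $b>1$ is odd and $s<2\ell(b)$.
\end{itemize}

\begin{thm}\label{main}
Let $\xi$ be a symmetric Newton polygon of any dimension.
\begin{itemize}
\item[(i)] If $\xi$ is not exceptional, then for every prime $p$ there is a non-neat abelian variety in characteristic $p$ with Newton polygon $\xi$.
\item[(ii)] If $\xi$ is exceptional, then every abelian variety in characteristic $p$ with Newton polygon $\xi$ is neat, provided that $p\equiv1\pmod b$ in case {\rm(E4)}.
\end{itemize}
In particular, $\xi$ carries non-neat abelian varieties in every characteristic if and only if it is not exceptional.
\end{thm}

One might hope to remove the congruence from (ii). This is impossible.

\begin{thm}\label{depend}
Let $\xi=\xi(a/b,s)$ be of type {\rm(E4)}.
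\begin{itemize}
\item[(i)] If $b$ is a prime or the square of a prime and $s<\ell(b)$, then in every characteristic all abelian varieties with polygon $\xi$ are neat.
\item[(ii)] If $b=3$ and $3\le s\le5$, then $\xi$ carries a non-neat abelian variety in characteristic $p$ if and only if $p\not\equiv1\pmod 3$.
\item[(iii)] Let $r\ge7$ be a prime with $r\equiv3\pmod4$, and let $b=r(r-1)/2$. If $p\ne r$ and the residues of $p$ and $-1$ generate $\F_r^*$, then $\xi$ carries a non-neat abelian variety in characteristic $p$, even when $s=0$.
\end{itemize}
\end{thm}

The abelian varieties in Theorem \ref{main}(i) need not be simple. For simple ones we prove the next two results.

\begin{thm}\label{prime}
A simple abelian variety $X$ of odd prime dimension $g$ is non-neat if and only if it has both of the following properties.
\begin{itemize}
\item[(i)] $\End^0(X)$ is a CM-field of degree $2g$.
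\item[(ii)] $\End^0(X)$ contains an imaginary quadratic field $B$ in which $p$ does not split.
\end{itemize}
In this case $\Norm_{\End^0(X)/B}(q^{-1}\Fr_X^2)=1$, $\rk(X)=g-1$, and every slope of $X$ has even length. Conversely, for every $p$, each non-supersingular symmetric polygon of dimension $g$ whose lengths are all even is the Newton polygon of such an $X$.
\end{thm}

\begin{thm}\label{prank}
Let $p$ be a prime and $0\le f\le g$. A non-neat simple abelian variety of dimension $g$ and $p$-rank $f$ exists in characteristic $p$ if and only if $g\ge3$ and none of the following holds:
\begin{itemize}
\item[(a)] $g$ is prime and $f$ is odd;
\item[(b)] $g$ is even and $f=g-1$;
\item[(c)] $g=3$ and $f=0$.
\end{itemize}
\end{thm}

\begin{rems}
\leavevmode
\begin{itemize}
\item For $g=3$ the only polygon allowed by Theorem \ref{prime} is the almost ordinary one, as in Zarhin's theorem.
\item The case $f=g$ of Theorem \ref{prank} gives, for every $p$, a positive answer to the question in \cite[Sect.~1.2]{AFV} on ordinary abelian varieties of composite dimension. For suitable $p$, that case can also be obtained by reducing Dodson's degenerate CM abelian varieties \cite{Dod}.
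\item For each individual $p$, Theorems \ref{main} and \ref{depend} decide every polygon that is not of type (E4), and every polygon of dimension $\le9$. We do not decide all polygons of type (E4) when $p\not\equiv1\pmod b$.
\item We find the Newton polygons of non-neat {\sl simple} abelian varieties, for each $p$, when $g$ is prime or $g\le7$, and for all $g$ when the rank is $g-1$. We do not obtain the full list for simple varieties of composite dimension $\ge8$.
\end{itemize}
\end{rems}

Section \ref{ranks} restates neatness in terms of slopes, and Section \ref{constr} constructs non-neat simple abelian varieties. Section \ref{three}, which contains the main argument, treats the polygons of type (E4). Theorem \ref{main} is proved in Section \ref{mainproof}. The examples of Section \ref{exam} give Theorem \ref{depend}. Theorems \ref{prime} and \ref{prank} are proved in Section \ref{simple}, and Section \ref{six} deals with simple fourfolds and sixfolds.

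\section{Ranks and slopes}\label{ranks}

Let $L\subset\C$ be a Galois CM-field containing $R=R_X$. Put $G=\Gal(L/\Q)$ and let $c\in G$ be complex conjugation. It is central, and $c\alpha=q/\alpha$ for $\alpha\in R$. Fix a prime $\PP$ of $L$ above $p$. Let $D\subset G$ be its decomposition group and $v$ its valuation, normalized by $v(q)=1$. The slopes of $X$ are the numbers $v(\alpha)$, counted with the multiplicities of the eigenvalues. The $p$-rank of $X$ is $\length(0)$.

A function $\varphi:R\to\Q$ is {\sl odd} if $\varphi(c\alpha)=-\varphi(\alpha)$ for all $\alpha$. Let $F(R)$ be the $G$-module of odd functions. The function
$$u(\alpha)=v(q^{-1}\alpha^2)=2v(\alpha)-1$$
is odd and $D$-invariant. Let $V\subset F(R)$ be the span of its $G$-translates. The following lemma is well known; cf.\ \cite[Sect.~3.1]{DKZ} and \cite{AFV}.

\begin{lem}\label{span}
We have $\rk(X)=\dim V$, and $X$ is neat if and only if $V=F(R)$. The functions in $V$ separate the points of $R$.
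\end{lem}

\begin{proof}
A product $\gamma=\prod_\alpha(q^{-1}\alpha^2)^{n(\alpha)}$ is a unit outside $p$, and all its archimedean absolute values equal $1$. By Kronecker's theorem and the torsion-freeness of $\Gamma(X,k)$, we have $\gamma=1$ if and only if
$$v(\sigma\gamma)=\sum_\alpha n(\alpha)u(\sigma\alpha)=0\quad\text{for all }\sigma\in G.$$
This proves the first sentence. If $V$ does not separate $\alpha$ and $\alpha'$, then the same criterion gives $(\alpha/\alpha')^2=1$, whence $\alpha=\alpha'$.
\end{proof}

Neatness is unaffected by isogenies and by further extensions of $k$. Supersingular abelian varieties are neat, and multiplying $X$ by one of them does not affect neatness. A product with a non-neat factor is non-neat.

Suppose now that $X$ is simple and not supersingular. Then $G$ is transitive on $R$ and $c$ acts freely on $R$, so $\#R=2d$ with $d=\dim F(R)$. By Honda--Tate theory \cite{Tate}, all eigenvalues have the same multiplicity $e$, so that $\dim X=de$, and $e$ is the least positive integer such that
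\begin{equation}\label{HT}
e\sum_{\alpha\in O}v(\alpha)\in\Z\quad\text{for every $D$-orbit }O\subset R .
\end{equation}
The algebra $\End^0(X)$ is a field if and only if $e=1$, and then it is the CM-field $\Q[\Fr_X]$.

Let $\delta_\alpha\in F(R)$ be equal to $1$ at $\alpha$, to $-1$ at $c\alpha$, and to $0$ elsewhere. Give $F(R)$ the $G$-invariant scalar product for which the $\delta_\alpha$, taken up to sign, form an orthonormal basis. Let $Q$ be the orthogonal projection onto $V^\perp$, and put
$$Q(\alpha,\alpha')=\langle Q\delta_\alpha,\delta_{\alpha'}\rangle\in\Q .$$
This function is symmetric, $G$-invariant and odd in each variable. Its diagonal values all equal $(\dim V^\perp)/d$, and $X$ is neat if and only if $Q=0$.

We recall two known criteria, with their short proofs.

\begin{lem}[\cite{Z93}; \cite{LZ}, \cite{DKZ}]\label{known}
A simple abelian variety $X$ of dimension $g$ is neat in each of the following cases.
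\begin{itemize}
\item[(a)] $X$ is of K3 type.
\item[(b)] $g$ is even, $\length(1/2)=2$, and all other slopes have odd denominators.
\end{itemize}
\end{lem}

\begin{proof}
In case (a), $u=\delta_\alpha$ for some $\alpha$, and we use the transitivity of $G$.

In case (b), $c$ acts freely on the set of $2/e$ eigenvalues of slope $1/2$, so $e=1$. The function $u$ vanishes on one pair $\{\alpha,c\alpha\}$, and its other values are $2$-adic units. Its translates therefore reduce modulo $2$ to the rows of the $g\times g$ matrix $J-I$, where all entries of $J$ equal $1$. Since $g$ is even, $(J-I)^2\equiv I\pmod2$. Hence $\dim V=g$.
\end{proof}

\section{Construction of non-neat abelian varieties}\label{constr}

The first lemma is a form of the usual construction of Weil numbers with prescribed valuations; cf.\ \cite{Tate,LO,AFV}. Let $L$ be any Galois CM-field, and let $G$, $c$, $\PP$, $D$ be as above.

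\begin{lem}\label{realize}
Let $\Omega$ be a transitive $G$-set on which $c$ acts freely. Let $u:\Omega\to\Q\cap[-1,1]$ be an odd $D$-invariant function whose $G$-translates separate the points of $\Omega$, and put $w=(1+u)/2$. Then there are a simple abelian variety $X$ over a sufficiently large finite field of characteristic $p$ and an isomorphism of $G$-sets $\Omega\cong R_X$ under which $w$ becomes $v$.
\end{lem}

\begin{proof}
Let $x\in L$ generate a positive power of $\PP$. Let $N$ be the product of a common denominator of the values of $w$ and the number of roots of unity in $L$. Put
$$\pi_\omega=\prod_{\sigma\in G}(\sigma x)^{Nw(\sigma^{-1}\omega)},\qquad q=\Norm_{L/\Q}(x)^N .$$
Then $q$ is a power of $p$, the $\pi_\omega$ are algebraic integers, $\sigma\pi_\omega=\pi_{\sigma\omega}$, and $\pi_\omega\pi_{c\omega}=q$. So the $\pi_\omega$ form a conjugacy class of Weil $q$-numbers. By the choice of $N$, they generate a torsion-free group.

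Since $v(\sigma x)$ equals $v(x)$ for $\sigma\in D$ and $0$ otherwise, we get $v(\pi_\omega)=w(\omega)$. By the separation hypothesis the $\pi_\omega$ are distinct. The Honda--Tate theorem provides $X$.
\end{proof}

By \eqref{HT}, this $X$ has $e=1$ as soon as the sum of $w$ over each $D$-orbit is an integer.

\begin{ex}\label{quadr}
Let $L=B$ be an imaginary quadratic field in which $p$ splits, so that $D$ is trivial. Take $\Omega=G$, and let $w$ take the values $\lambda$ and $1-\lambda$, where $0\le\lambda=a/b<1/2$. We obtain a simple abelian variety $Y_\lambda$ with $e=b$ and polygon $\xi(\lambda,0)$. Products of the $Y_\lambda$ and supersingular elliptic curves realize all symmetric polygons.

If $\lambda\ne\mu$ and the same $B$ is used for both, then $Y_\lambda\times Y_\mu$ is {\sl not} neat. Indeed, for this product $\dim F(R)=2$, whereas the only translates of $u$ are $\pm u$.
\end{ex}

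For number fields $K\supset K_0$, let $\tilde K\subset\C$ be the normal closure of $K$ over $\Q$. We call the fibres of the restriction map $\Hom(K,\tilde K)\to\Hom(K_0,\tilde K)$ {\sl blocks}.

\begin{lem}\label{fields}
Let $K_0$ be a totally real number field and $n\ge2$. For each prime of $K_0$ above $p$, prescribe an \'etale algebra of degree $n$ over the corresponding completion. Then there is a totally real extension $K/K_0$ of degree $n$ with these local algebras such that $\Gal(\tilde K/\Q)$ contains every permutation of $\Hom(K,\tilde K)$ that preserves each block.
\end{lem}

\begin{proof}
For each partition $\mu$ of $n$ choose a different prime $r_\mu\ne p$ that splits completely in $K_0$. At one prime of $K_0$ above $r_\mu$, prescribe the product of unramified extensions whose degrees are the parts of $\mu$. At the other primes above $r_\mu$, and at the real places, prescribe the split algebra. By weak approximation and Krasner's lemma, some monic polynomial of degree $n$ over $K_0$ has all the prescribed local algebras. It is irreducible because of the partition $(n)$. Let $K$ be the field it defines.

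A Frobenius element at $r_\mu$ has cycle type $\mu$ on one block and is trivial on the others. The Galois group permutes the blocks transitively. Hence its elements supported on a given block form a subgroup of $\ST_n$ that meets every conjugacy class. Such a subgroup is the whole of $\ST_n$.
\end{proof}

Take such a field $K$ with $n\ge3$, and put $m=[K_0:\Q]$. Let $B\subset\C$ be an imaginary quadratic field, and put
$$E=B\otimes K,\qquad L=B\tilde K,\qquad G=\langle c\rangle\times\Gal(\tilde K/\Q).$$
Then $\Omega=\Hom(E,L)$ is the disjoint union of $\Phi$ and $c\Phi$, where $\Phi\cong\Hom(K,\tilde K)$ consists of the embeddings that are the identity on $B$. The $D$-orbits in $\Omega$ correspond to the field factors of $E\otimes\Q_p$, and the size of an orbit is the degree of its factor. The use of equal block sums in the next lemma follows Dodson's construction of degenerate CM-types \cite{Dod}.

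\begin{lem}\label{blocks}
Let $u$ be an odd function on $\Omega$ that is non-constant on some block of $\Phi$ and has the same sum $\Sigma$ over every block. Then the translates of $u$ separate the points of $\Omega$. Their span has dimension $mn-m$ if $\Sigma=0$, and $mn-m+1$ otherwise.
\end{lem}

\begin{proof}
Identify odd functions with functions on $\Phi$, and let $V_0$ be the space of those whose block sums all vanish. For a suitable transposition $\tau$ inside a block, $u-\tau u$ is a nonzero multiple of some $\delta_\phi-\delta_{\phi'}$. So the span of the translates contains $V_0$. It is contained in the $G$-stable space $V_0+\Q\cdot1$, and the dimension formula follows.

The function $\delta_\phi-\delta_{\phi'}$ takes the value $1$ exactly at $\phi$ and $c\phi'$. Since $n\ge3$, there are at least two choices of $\phi'$ in the block of $\phi$. Hence $V_0$ separates $\phi$ from every other point of $\Omega$.
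\end{proof}

\begin{prop}\label{exist}
For every $p$ there is a simple abelian variety in characteristic $p$ with $e=1$ and with each of the following polygons and ranks.
\begin{itemize}
\item[(a)] Any non-supersingular symmetric polygon of dimension $g\ge3$ whose lengths are all even. The rank is $g-1$.
\item[(b)] The polygon $\sum_{i=1}^m(\eta_i+\eta_i^\vee)$, where $\eta_1,\dots,\eta_m$ are polygons of height $n\ge3$ with the same sum of slopes $h$, and $\eta_1$ has at least two distinct slopes. The dimension is $g=mn$. The rank is $g-m$ if $h=n/2$, and $g-m+1$ otherwise.
\item[(c)] The polygon $\xi(a/b,2\ell)$, where $b>1$ is odd and $\ell=\ell(b)$. The dimension is $g=b+2\ell$ and the rank is $g-\ell+1$.
\end{itemize}
\end{prop}

\begin{proof}
Let $U_j$ be the unramified extension of $\Q_p$ of degree $j$. In each case we choose $B$, $K_0$ and $K$, using Lemma \ref{fields}, and define $w=(1+u)/2$ on the $D$-orbits. The orbit sums of $w$ will visibly be integers. By Lemmas \ref{realize} and \ref{span}, it then remains to check the hypotheses of Lemma \ref{blocks}.

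(a) Let $p$ be inert in $B$, let $K_0=\Q$, and let
$$K\otimes\Q_p=\Q_p^{\,s}\times\prod_{\lambda<1/2}U_{\length(\lambda)},\qquad 2s=\length(1/2).$$
Each factor $\Q_p$ gives one factor $U_2$ of $E\otimes\Q_p$, on which we put $w=1/2$. Since $\length(\lambda)$ is even, $U_{\length(\lambda)}$ gives two factors of that degree, which are interchanged by $c$. On these we put $w=\lambda$ and $w=1-\lambda$. Some element of $D$ maps $\Phi$ to $c\Phi$. As $u$ is odd and $D$-invariant, its sum over $\Phi$ is $0$. Since $u\ne0$, it is non-constant on $\Phi$.

(b) Let $p$ split in $B$, and let $K_0$ be a totally real field of degree $m$ in which $p$ splits completely. At the $i$th prime of $K_0$ prescribe $\prod_\lambda U_{\length(\lambda)}$, where $\lambda$ runs over the distinct slopes of $\eta_i$. Then $D$ preserves every block of $\Phi$, and we may define $w$ so that its values on the $i$th block form $\eta_i$. All block sums of $u$ equal $2h-n$.

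(c) Let $p$ split in $B$, and let $K_0$ be a totally real field of degree $\ell$ in which $p$ is inert. Over its completion $U_\ell$ prescribe the algebra $U_b\times U_{2\ell}$, which has degree $n=b/\ell+2\ge3$. On the two $D$-orbits in $\Phi$ put $w=a/b$ and $w=1/2$ respectively. The group $D$ permutes the blocks transitively. So each block has $b/\ell$ points in the first orbit and two in the second. Hence $u$ is non-constant on each block, and its block sums are equal and nonzero.
\end{proof}

\section{Newton polygons with at most three slopes}\label{three}

\begin{thm}\label{key}
Let $X$ be an abelian variety with Newton polygon $\xi(a/b,s)$, where $b>1$ is odd, and put $\ell=\ell(b)$. Suppose that one of the following holds:
\begin{itemize}
\item[(A)] $p\equiv1\pmod b$ and $s<2\ell$;
\item[(B)] $b\in\{\ell,\ell^2\}$ and $s<\ell$.
\end{itemize}
Then $X$ is neat.
\end{thm}

\begin{proof}
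In any Newton polygon the length of $a/b$ is divisible by $b$. So all simple factors of $X$ but one are supersingular. Discarding them can only decrease $s$, and we may assume that $X$ is simple.

Write $R=S\sqcup cS\sqcup Z$, where $S$ and $Z$ are the sets of eigenvalues of slope $1-a/b$ and $1/2$ respectively. Then $n:=\#S=b/e$, and $\#Z\le2s$. In particular, $n$ and $e$ are odd. Condition \eqref{HT} shows that $D$ is transitive on $S$ and that every $D$-orbit in $Z$ has even size. The function $u$ is a positive multiple of $\sum_{\alpha\in S}\delta_\alpha$. As $Qu=0$, we have
\begin{equation}\label{rowsum}
\sum_{\alpha\in S}Q(\alpha,\alpha')=0\quad\text{for all }\alpha'\in R.
\end{equation}

Let $\bar D$ be the permutation group induced by $D$ on $S$. We claim that $\bar D$ contains a transitive abelian subgroup.

In case (A), the completion of $\Q(\alpha)$ at $\PP$, for $\alpha\in S$, has degree $n$ over $\Q_p$. Its ramification index $j$ divides $p-1$. It therefore lies in $\Q_p^{\rm unr}(p^{1/j})$, which is abelian over $\Q_p$. So $\bar D$ is itself abelian, of order $n$.

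In case (B), we may assume $n>1$. A Sylow $\ell$-subgroup of $\bar D$ is transitive. Take an element $z$ of order $\ell$ in its center; $z$ has no fixed points. If $n=\ell$, then $\langle z\rangle$ is transitive. If $n=\ell^2$, adjoin an element of the Sylow subgroup that permutes the $\ell$ orbits of $z$ cyclically. This proves the claim.

\smallskip
{\bf Step 1.} {\sl We have $Q(\alpha,\zeta)=0$ for all $\alpha\in S$ and $\zeta\in Z$.}

Let $O=D\zeta$. Suppose first that $\#O<2\ell$. Being even, $\#O$ is then prime to $n$, so the stabilizer of $\zeta$ in $D$ is transitive on $S$. Hence $Q(\alpha,\zeta)$ does not depend on $\alpha\in S$, and it vanishes by \eqref{rowsum}.

Suppose now that $\#O\ge2\ell$. Then we are in case (A). Since $\#Z<4\ell$, the orbits $O$ and $cO$ meet, so they coincide. Let $N$ be the kernel of $D\to\bar D$. Its index is odd, so it has an odd number of orbits in $O$. The involution $c$ preserves one of them. As $c$ commutes with $D$, it preserves all of them. Thus some element of $N$ fixes $\alpha$ and sends $\zeta$ to $c\zeta$. Therefore $Q(\alpha,\zeta)=Q(\alpha,c\zeta)=-Q(\alpha,\zeta)$, and Step 1 is proved.

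\smallskip
Assume that $X$ is not neat, so that $Q(\alpha,\alpha)\ne0$ for all $\alpha$. Join two points $\alpha,\alpha'\in R$ whenever $Q(\alpha,\alpha')\ne0$. The connected components of this graph are $c$-stable, and $G$ permutes them. By Step 1, each of them lies in $Z$ or in $S\cup cS$. Fix a component $C\subset S\cup cS$ and put $T=C\cap S$. Then $C=T\sqcup cT$, and the graph induced on $T$ is connected.

\smallskip
{\bf Step 2.} {\sl If $\sigma\in G$ and $\sigma C=C$, then $\sigma T=T$ or $\sigma T=cT$.}

We use the parity argument behind Schur's multiplier theorems \cite[Ch.~IV]{Wie}. Since $C$ is a component, $M=(Q(x,y))_{x,y\in T}$ is a rational idempotent matrix. The set $T$ is a block of imprimitivity for $\bar D$. Its stabilizer in a transitive abelian subgroup of $\bar D$ induces on $T$ a simply transitive abelian group $A$. The order $m$ of $A$ divides $n$, so it is odd. Identify $T$ with $A$.

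For a character $\psi$ of $A$, let $P_\psi$ be the matrix $(m^{-1}\psi(xy^{-1}))_{x,y}$. These are orthogonal idempotents whose sum is the identity. As $M$ is idempotent and commutes with translations,
$$M=\sum_{\psi\in Y}P_\psi$$
for some set $Y$ of characters. Since $M$ is rational and $m$ is odd, $Y$ is stable under the Galois conjugation $\psi\mapsto\psi^2$.

Let $M'$ be the matrix with entries $m\,M(x,y)^2$. Then
$$M'=\sum_\psi n_\psi P_\psi,\qquad n_\psi=\#\{(\chi,\chi')\in Y\times Y\mid\chi\chi'=\psi\}.$$
Interchanging $\chi$ and $\chi'$, we see that $n_\psi$ is odd exactly when the unique square root of $\psi$ lies in $Y$, that is, exactly when $\psi\in Y$. Choose a polynomial that takes the value $1$ at the odd integers of $[0,m]$ and $0$ at the even ones. Its value at $M'$ is $M$. So $M$ is a polynomial in $M'$.

Now define a permutation $\bar\sigma$ of $T$ and signs $\varepsilon(x)=\pm1$ by $\delta_{\sigma x}=\varepsilon(x)\delta_{\bar\sigma x}$. The invariance of $Q$ means that
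$$M(\bar\sigma x,\bar\sigma y)=\varepsilon(x)\varepsilon(y)M(x,y).$$
Hence $M'$ commutes with the permutation matrix of $\bar\sigma$, and therefore so does $M$. It follows that $\varepsilon(x)=\varepsilon(y)$ whenever $M(x,y)\ne0$. By connectedness, $\varepsilon$ is constant. This proves Step 2.

\smallskip
{\bf Step 3.} Let $\sigma\in G$ be arbitrary. If $\sigma C\subset Z$, then $u$ vanishes on $\sigma T$. Otherwise $\sigma C$ meets $S$, and $\tau\sigma C=C$ for some $\tau\in D$. By Step 2, $u$ is constant on $\tau\sigma T$, and hence on $\sigma T$.

Thus every function in $V$ is constant on $T$. By Lemma \ref{span}, $T$ is a single point. So $M$ is a nonzero idempotent of size $1$, and all diagonal values of $Q$ equal $1$. This means that $V=0$, which is absurd.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

(ii) Case (E1) is clear. In case (E2) all simple factors but one are supersingular, and Lemma \ref{known}(a) applies to the remaining one. Case (E3) is contained in Zarhin's theorem quoted in the Introduction. Case (E4) is Theorem \ref{key}(A).

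(i) Let $\xi$ be non-exceptional. Every symmetric polygon occurs in characteristic $p$, and a product with a non-neat factor is non-neat. So it suffices to find a symmetric polygon contained in $\xi$ that carries a non-neat abelian variety.

If $\xi$ has two distinct slopes $\lambda,\mu<1/2$, we take $\xi(\lambda,0)+\xi(\mu,0)$ and use Example \ref{quadr}. Otherwise
$$\xi=[\lambda]^{mb}+[1/2]^{2s}+[1-\lambda]^{mb},\qquad\lambda=a/b<1/2,\quad m\ge1,$$
and there are four cases.
\begin{itemize}
\item If $b=1$, then either $m\ge4$, or $m\ge2$ and $s\ge1$. So $\xi$ contains $[0]^4+[1]^4$ or $[0]^2+[1/2]^2+[1]^2$.
\item If $b$ is even, then $b\ge4$ and $\xi$ contains $[\lambda]^b+[1-\lambda]^b$.
\item If $b>1$ is odd and $m\ge2$, then $\xi$ contains $[\lambda]^{2b}+[1-\lambda]^{2b}$.
\item If $b>1$ is odd and $m=1$, then $\xi$ contains $\xi(\lambda,2\ell(b))$.
\end{itemize}
Proposition \ref{exist}(a) applies in the first three cases, and Proposition \ref{exist}(c) in the last.

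The final assertion of the theorem follows because there are primes $p\equiv1\pmod b$. \qed

\section{Examples}\label{exam}

Let $K$ be a totally real field of degree $r\ge4$ with Galois group $\ST_r$. By Lemma \ref{fields} we may prescribe $K\otimes\Q_p$. Let $B$ be an imaginary quadratic field and $L=B\tilde K$, so that $G=\langle c\rangle\times\ST_r$. Let $\Omega$ be the set of ordered pairs $(i,j)$ of distinct embeddings of $K$. We let $\ST_r$ act in the natural way and put $c(i,j)=(j,i)$.

Call an odd function $\varphi$ on $\Omega$ a {\sl circulation} if $\sum_j\varphi(i,j)=0$ for every $i$. An example is
$$t_{ijl}=\delta_{(i,j)}+\delta_{(j,l)}+\delta_{(l,i)}.$$
The circulations form the exterior square of the standard $(r-1)$-dimensional representation of $\ST_r$, which is irreducible \cite[Prop.~3.12]{FH}. They separate the points of $\Omega$: if $l\ne l'$, then $(i,j)$ is the only point at which both $t_{ijl}$ and $t_{ijl'}$ equal $1$.

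By Lemmas \ref{realize} and \ref{span}, every nonzero $D$-invariant circulation $u$ with values in $[-1,1]$ therefore gives a simple abelian variety with
$$d=\binom r2,\qquad\rk(X)=\binom{r-1}2 .$$
It is {\sl not} neat. In each example below, the sums of $w=(1+u)/2$ over the $D$-orbits are integers, so $e=1$ and $\dim X=d$.

\begin{ex}\label{third}
Let $p\not\equiv1\pmod3$. Take $r=4$, $B=\Q(\sqrt{-3})$ and $K\otimes\Q_p=\Q_p(p^{1/3})\times\Q_p$. The completion of $L$ is $\Q_p(p^{1/3},\sqrt{-3})$, which has degree $6$. With a suitable numbering, $D$ is generated by $(123)$ and $c\cdot(12)$. It fixes $u=t_{123}/3$. Its orbits have sizes $3$, $3$, $6$, and $w$ equals $1/3$, $2/3$, $1/2$ on them. We get a non-neat simple sixfold with polygon $\xi(1/3,3)$.
\end{ex}

\begin{ex}\label{paley}
Let $r$, $p$ and $a/b$ be as in Theorem \ref{depend}(iii). Take $B=\Q(\sqrt{-r})$ and $K\otimes\Q_p=\Q_p(p^{1/r})$. The completion of $L$ is $\Q_p(p^{1/r},\zeta_r)$, where $\zeta_r$ is a primitive $r$th root of unity. Number the embeddings of $K$ by $i\in\F_r$, according to the image $\zeta_r^ip^{1/r}$ of $p^{1/r}$.

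The group $D$ acts on $\F_r$ by all the maps $i\mapsto hi+j$ with $h\in\langle p\rangle$ and $j\in\F_r$. Such an element acts nontrivially on $B$ exactly when $h$ is not a square. Since $-1$ is not a square, the Legendre symbol defines a $D$-invariant circulation
$$u(i,j)=\Bigl(1-\frac{2a}b\Bigr)\left(\frac{j-i}r\right).$$
As $p$ and $-1$ generate $\F_r^*$, the group $D$ is transitive on the $b$ pairs at which $u>0$. We get a non-neat simple abelian variety with polygon $\xi(a/b,0)$.
\end{ex}

\begin{ex}\label{more}
Let $p$ be arbitrary, let $r=4$, and let $p$ be inert in $B$. Write $B_p=B\otimes\Q_p$.

(a) Take $K\otimes\Q_p=B_p\times\Q_p\times\Q_p$. Then $D$ is generated by $c\cdot(12)$. It fixes $u=t_{123}$ and acts freely on the zeros of $u$. We get a non-neat simple sixfold with polygon $[0]^3+[1/2]^6+[1]^3$.

(b) Let $K\otimes\Q_p$ be the product of $B_p$ and a ramified quadratic extension of $\Q_p$. Then $D$ is generated by $c\cdot(12)$ and $(34)$. It fixes $u=(t_{123}+t_{124})/2$ and is transitive on each level set of $u$. We get a non-neat simple sixfold with polygon $[0]+[1/4]^4+[1/2]^2+[3/4]^4+[1]$.
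\end{ex}

\begin{proof}[Proof of Theorem \ref{depend}]
Part (i) is Theorem \ref{key}(B). Parts (ii) and (iii) follow from Theorem \ref{key}(A) and Examples \ref{third} and \ref{paley}, after multiplying by supersingular elliptic curves.
\end{proof}

\section{Simple abelian varieties}\label{simple}

We call a non-supersingular symmetric polygon of dimension $g$ {\sl balanced} if either all its lengths are even, or it equals $\eta+\eta^\vee$ for a polygon $\eta$ of height $g$ whose slopes add up to $g/2$. The sum of the slopes of a polygon is an integer, so the second possibility requires $g$ to be even.

\begin{thm}\label{corank}
Let $g\ge3$ and let $p$ be any prime. A symmetric polygon of dimension $g$ is the Newton polygon of a simple abelian variety of rank $g-1$ in characteristic $p$ if and only if it is balanced.
\end{thm}

\begin{proof}
Balanced polygons occur by Proposition \ref{exist}(a) and Proposition \ref{exist}(b) with $m=1$.

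Conversely, let $X$ be simple of rank $g-1$. Then $d\ge g-1$ and $d$ divides $g$. So $d=g$, $e=1$, and $V^\perp$ is a line. As in \cite[Th.~3.6]{LZ}, this line produces an imaginary quadratic field. Namely, $G$ acts on it by a character $\chi$ with values $\pm1$ and $\chi(c)=-1$. By transitivity, the line is spanned by a function $\varphi$ with values $\pm1$. Put $\Phi=\varphi^{-1}(1)$. The kernel of $\chi$ is the stabilizer of $\Phi$ and contains the stabilizer of each $\alpha\in R$. Its fixed field is therefore an imaginary quadratic subfield $B$ of $\Q(\alpha)\cong\End^0(X)$. Since $\varphi$ is orthogonal to $V$, the proof of Lemma \ref{span} gives
\begin{equation}\label{norm}
\Norm_{\End^0(X)/B}(q^{-1}\Fr_X^2)=\prod_{\alpha\in\Phi}q^{-1}\alpha^2=1 .
\end{equation}

If $p$ splits in $B$, then $\Phi$ is a union of $D$-orbits. By \eqref{HT}, the values of $v$ on $\Phi$ form a polygon $\eta$ of height $g$. They add up to $g/2$ by \eqref{norm}, and $X$ has polygon $\eta+\eta^\vee$.

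If $p$ does not split in $B$, then some element of $D$ interchanges $\Phi$ and $c\Phi$ while preserving $v$. Hence all lengths are even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
Let $X$ be non-neat. Then $d>1$, so $d=g$ and $e=1$. This gives (i). We next recall Tankeev's argument \cite{Tan}. The permutation group induced by $G$ on $R$ contains an element $\sigma$ of order $g$, which permutes the $g$ pairs $\{\alpha,c\alpha\}$ cyclically. So $F(R)$ is the regular representation of $\langle\sigma\rangle$. It is the sum of a trivial line and an irreducible rational representation of dimension $g-1$. The trivial line does not separate $\alpha$ from $\sigma\alpha$. Hence $\dim V=g-1$.

The proof of Theorem \ref{corank} now gives $B$ and the relation \eqref{norm}. Since $g$ is odd, it also shows that $p$ does not split in $B$ and that all lengths are even.

Conversely, suppose that (i) and (ii) hold. Let $\Phi\subset R$ correspond to the embeddings of $\End^0(X)$ that extend a fixed embedding of $B$. Some element of $D$ interchanges $\Phi$ and $c\Phi$, so the sum of $u$ over $\Phi$ is $0$. The same is true of every translate of $u$, because $G$ preserves the pair $\{\Phi,c\Phi\}$. So $V\ne F(R)$, and $X$ is not neat.

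The last assertion of the theorem is Proposition \ref{exist}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{prank}]
Zarhin's theorem excludes $g\le2$ and case (c). Theorem \ref{prime} excludes case (a), and Lemma \ref{known}(b) excludes case (b). We construct examples in all the remaining cases.

If $f>0$ is even, apply Proposition \ref{exist}(a) to $[0]^f+[1/2]^{2g-2f}+[1]^f$. If $f=0$ and $g\ge4$, apply it to $\xi(1/4,g-4)$.

If $g$ is even and $f\le g-3$ is odd, apply Proposition \ref{exist}(b) with $m=1$ to
$$\eta_1=[0]^{(f-1)/2}+[1/3]^3+[1/2]^{g-f-3}+[1]^{(f+1)/2},$$
whose slopes add up to $g/2$.

Finally, let $f$ be odd and $g=mn$ with $m,n\ge3$ odd. For odd $j$ with $1\le j\le n$, put
$$\eta(j)=[0]^{(j-1)/2}+[1/2]^{n-j}+[1]^{(j+1)/2},$$
and put $\eta(0)=[(n+1)/(2n)]^n$. All these polygons have height $n$ and sum of slopes $(n+1)/2$. The polygon $\eta(j)+\eta(j)^\vee$ has $p$-rank $j$, and $\eta(j)$ has at least two distinct slopes when $j\ne0$. Write $f=j_1+\dots+j_m$ with $j_1\ne0$, using zeros and ones if $f\le m$, and odd numbers $\le n$ if $f>m$. Proposition \ref{exist}(b), applied to the $\eta(j_i)$, gives a simple abelian variety of $p$-rank $f$ and rank $g-m+1<g$.
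\end{proof}

\section{Abelian fourfolds and sixfolds}\label{six}

A symmetric polygon $\xi$ of given dimension is determined by the multiset $\xi_-$ of its slopes that are smaller than $1/2$.

\begin{thm}
Let $3\le g\le7$. A symmetric polygon $\xi$ of dimension $g$ is the Newton polygon of a non-neat simple abelian variety in characteristic $p$ if and only if one of the following holds.
\begin{itemize}
\item[(i)] $\xi$ is balanced.
\item[(ii)] $g=6$, and $\xi_-$ is $[0]^3$ or $[0]+[1/4]^4$.
\item[(iii)] $g=6$, $\xi_-=[1/3]^3$, and $p\not\equiv1\pmod3$.
\end{itemize}
\end{thm}

\begin{proof}
These polygons occur by Theorem \ref{corank} and Examples \ref{more} and \ref{third}. For $g=3,5,7$ the converse follows from Theorem \ref{prime}.

Let $g=4$. If $\xi$ is not supersingular and has a slope of odd length, then $\xi_-$ is one of
$$[0]+[1/3]^3,\quad[0],\quad[0]^3,\quad[1/3]^3 .$$
The first is balanced, with $\eta=[1/3]^3+[1]$. The others force neatness by Lemma \ref{known}.

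Let $g=6$. There are twelve symmetric polygons with a slope of odd length. Three of them are balanced, with $\eta$ equal to
$$[1/3]^3+[1/2]^2+[1],\qquad[0]+[1/3]^3+[1]^2,\qquad[2/5]^5+[1].$$
Three more appear in (ii) and (iii); the one in (iii) forces neatness when $p\equiv1\pmod3$, by Theorem \ref{key}. Lemma \ref{known} applies to the five polygons with
$$\xi_-=[0],\quad[0]^5,\quad[0]^2+[1/3]^3,\quad[1/5]^5,\quad[2/5]^5 .$$

There remains $\xi_-=[0]+[1/5]^5$. Here $e=1$. The group $D$ fixes the eigenvalue $\alpha_0$ of slope $1$, and by \eqref{HT} it is transitive on the five eigenvalues $\alpha$ of slope $4/5$. So $x=Q(\alpha_0,\alpha)$ does not depend on $\alpha$. Put $y=Q(\alpha_0,\alpha_0)$. The relation $Qu=0$ gives $y+3x=0$, and $Q^2=Q$ gives $y=y^2+5x^2$. Hence $y=0$ or $y=9/14$. Since $6y=\dim V^\perp$ is an integer, $y=0$ and $X$ is neat.
\end{proof}

\begin{thebibliography}{99}

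\bibitem{Agu} T. Agugliaro, {\em Examples for the standard conjecture of Hodge type}. Doc. Math. {\bf 31} (2026), 855--904.

\bibitem{AFV} S. Arango-Pi\~neros, S. Frengley, S. Vemulapalli, {\em Galois groups of simple abelian varieties over finite fields and exceptional Tate classes}. arXiv:2505.09589.

\bibitem{Broe} M. Broe, {\em The Tate conjecture for abelian fourfolds over finite fields}. arXiv:2608.28651.

\bibitem{Dod} B. Dodson, {\em The structure of Galois groups of CM-fields}. Trans. Amer. Math. Soc. {\bf 283} (1984), 1--32.

\bibitem{DKZ} T. Dupuy, K.S. Kedlaya, D. Zureick-Brown, {\em Angle ranks of abelian varieties}. arXiv:2112.02455.

\bibitem{FH} W. Fulton, J. Harris, Representation Theory: A First Course. Springer, 1991.

\bibitem{LO} H.W. Lenstra, Jr., F. Oort, {\em Simple abelian varieties having a prescribed formal isogeny type}. J. Pure Appl. Algebra {\bf 4} (1974), 47--53.

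\bibitem{LZ} H.W. Lenstra, Jr., Yu.G. Zarhin, {\em The Tate conjecture for almost ordinary abelian varieties over finite fields}. In: Advances in Number Theory (Kingston, 1991), Oxford Univ. Press, 1993, 179--194.

\bibitem{Li4} N. Li, {\em The Tate conjecture for powers of abelian fourfolds and the Hodge conjecture for powers of CM fourfolds}. arXiv:2609.27916.

\bibitem{Li5} N. Li, {\em The Tate conjecture for abelian fivefolds over finite fields}. arXiv:2609.06265.

\bibitem{OAI} OpenAI, {\em The rational Hodge conjecture for CM abelian varieties}. Preprint, 2026, github.com/openai/math.

\bibitem{Tan} S.G. Tankeev, {\em Cycles on abelian varieties of prime dimension over finite and number fields}. Math. USSR Izv. {\bf 22} (1984), 329--337.

\bibitem{Tate} J. Tate, {\em Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T. Honda)}. S\'eminaire Bourbaki 1968/69, Exp. 352, Lecture Notes in Math. {\bf 179}, Springer, 1971, 95--110.

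\bibitem{Wie} H. Wielandt, Finite Permutation Groups. Academic Press, 1964.

\bibitem{Z93} Yu.G. Zarhin, {\em Abelian varieties of K3 type}. In: S\'eminaire de Th\'eorie des Nombres, Paris 1990--91, Progr. Math. {\bf 108}, Birkh\"auser, 1993, 263--279.

\bibitem{Z94} Yu.G. Zarhin, {\em The Tate conjecture for non-simple abelian varieties over finite fields}. In: Algebra and Number Theory (Essen, 1992), de Gruyter, 1994, 267--296.

\bibitem{Z15} Yu.G. Zarhin, {\em Eigenvalues of Frobenius endomorphisms of abelian varieties of low dimension}. J. Pure Appl. Algebra {\bf 219} (2015), 2076--2098; arXiv:1312.0377.

\end{thebibliography}
\end{document}
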